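\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Zar}{{\mathrm{Zar}}}
\newcommand{\Kan}{{\mathrm{Kan}}}
\newcommand{\st}{{\mathrm{st}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
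\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\addtocounter{section}{-1}
\title{Stable tubular neighborhoods of closed subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42; Secondary 55P42, 19D35}

\begin{abstract}
We show that Levine's motivic tubular neighborhood and punctured tubular neighborhood, once stabilized with respect to $\G_m$, compute the functors $i^*$ and $i^*j_*$ on global sections, for all motivic spectra and with no condition on singularities. Zariski neighborhoods already suffice for this. We deduce formulas for $f_!$, for nearby cycles and for base change, and we answer a question of Levine on normal crossing schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $i:Z\to X$ be the inclusion of a closed subset of a paracompact space, and let $E$ be a sheaf on $X$. The cohomology of $Z$ with coefficients in $i^*E$ is the colimit of the cohomology of the open neighborhoods of $Z$, however singular $Z$ may be. For Hensel neighborhoods in an affine scheme and torsion \'etale sheaves, the same is true by a theorem of Gabber \cite{Gabber}. For a general motivic cohomology theory it is false.

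Levine \cite{Levine} found a way around this, by using the Hensel neighborhoods of $Z\times\Delta^p$ in $X\times\Delta^p$ for all $p$ at once. When $X$ and $Z$ are smooth over a field, he proved that the resulting tubular neighborhood has the cohomology of $Z$, locally for the Zariski topology \cite[Theorem 2.2.1]{Levine}. For a strict normal crossing subscheme he glued the neighborhoods of the strata, and obtained a localization triangle for the punctured neighborhood \cite[Theorem 4.3.5]{Levine}. He left open whether the gluing could be omitted \cite[Remark 4.2.3]{Levine}.

We prove here that one further step, the Bass construction, removes the restrictions on the singularities and on the base, as well as the need to localize. Let $X$ be a quasi-compact separated scheme, let $i:Z\to X$ be a closed embedding with quasi-compact complement $j:U\to X$, and let $E$ be any object of the motivic stable homotopy category $\SH(X)$. Our main result, Theorem~\ref{thm:main}, gives an equivalence
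\[
\colim_r\ \Bigl|\,p\mapsto\colim_{V\supset Z\times\G_m^r\times\Delta^p}\Gamma(V,E\wedge\G_m^{\wedge r})\Bigr|^{\rm red}\ \xrightarrow{\ \sim\ }\ \Gamma(Z,i^*E).
\]
Here $V$ runs over the Hensel neighborhoods in $X\times\G_m^r\times\Delta^p$, or just over the Zariski open ones, and ``red'' denotes the summand belonging to $\G_m^{\wedge r}$. The formula involves no sheafification, and $X$ need not be affine. The punctured neighborhood computes $\Gamma(Z,i^*j_*j^*E)$ in the same way. It follows that $f_!$ is given by sections with proper support, and that the stable form of Levine's limit cohomology is the cohomology of Ayoub's unipotent nearby cycles for every degeneration.

We also determine what the unstabilized neighborhood computes when $X$ is smooth and affine, for an arbitrary presheaf and a possibly singular $Z$ (Theorem~\ref{thm:affine}). This contains \cite[Theorem 2.2.1]{Levine}. The examples in \S\ref{sec:NC} show that the stabilization is needed. Without it, Levine's question has a negative answer, even for a theory which comes from $\SH(k)$, and the global statement already fails for a plane cubic. No fixed finite number of stabilization steps is enough, and the Zariski version fails for non-separated $X$.

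The closest earlier result for singular $Z$ is the localization theorem of Morel-Voevodsky \cite{MV}, which we use. It yields a formula of the above kind provided that one also sheafifies for the Nisnevich topology; the new point is that the sheafification is superfluous. Druzhinin-Kolderup-{\O}stv{\ae}r \cite{DKO} and Druzhinin-Sosnilo \cite{DS} use henselizations of affine schemes to prove localization theorems for topologies coarser than the Nisnevich topology. Theorem~\ref{thm:affine} is a variant of results in \cite[\S6]{DKO}, and we claim little novelty for it. D\'eglise-Dubouloz-{\O}stv{\ae}r \cite{DDO} treat arbitrary closed embeddings by taking $i^*j_*$ as the definition of the punctured neighborhood; our theorem shows that this functor is computed by actual neighborhoods. A description of nearby motives by rigid analytic tubes, in characteristic zero, is due to Ayoub-Ivorra-Sebag \cite{AIS}.

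The model for our argument is the fact that Bass delooping repairs the Mayer-Vietoris sequence of connective $K$-theory \cite{Bass,TT}; see \cite{Cisinski} for its motivic form. We show that the failure of Nisnevich excision is killed by symbols $[t_1]\cdots[t_r]$, by deforming the coordinate of $\G_m$ to $1$ through rational functions with controlled zeros and poles. The use of such functions to prove excision goes back to Voevodsky's work on presheaves with transfers \cite{Voevodsky}; see also \cite{GP}.

\section{Motivic spectra and other preliminaries}

\subsection{The stable homotopy category}\label{sec:SH}
Except in Remark~\ref{rem:nonsep}, all schemes are quasi-compact and separated. We write $\Sch/X$ for the category of finitely presented $X$-schemes and $\Sm/X$ for the subcategory of smooth ones. Unlabeled products are over $\Z$, or over the base ring when one is fixed. We work with $\infty$-categories, so limits and colimits of spectra are homotopy limits and colimits.

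For $F\in\SH(Y)$, put $F\{n\}:=F\wedge(\G_m,1)^{\wedge n}$. If $g:Y'\to Y$ is a morphism, we often write $F$ for $g^*F$, and we let $\Gamma(Y',F)$ be the spectrum of maps from the unit of $\SH(Y')$ to $g^*F$. The functors $g^*$ and $g_*$ commute with the twists $\{n\}$. An invertible function $u$ on $Y$ is a pointed map $Y_+\to(\G_m,1)$, and so gives a natural map
\[
[u]:F\to F\{1\}.
\]
This is compatible with pull-back, and $[1]$ is canonically zero.

We need the following two facts. See \cite[\S3]{MV} and \cite{Ayoub}, and \cite[Appendix C]{Hoyois1} for schemes which are not noetherian.
\begin{enumerate}
\item[(S1)] Direct images commute with smooth base change.
\item[(S2)] If $w:W\to Y$ is a closed embedding with quasi-compact open complement $v:V\to Y$, then $w_*$ is fully faithful, and its essential image consists of the $F$ with $v^*F=0$.
\end{enumerate}
In Corollaries~\ref{cor:limit} and \ref{cor:Bass} we also use that $\Gamma(Y,F)$ preserves colimits in $F$, and takes cofiltered limits of affine schemes $Y$ to colimits \cite[Appendix C]{Hoyois1}.

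\subsection{Prespectra}\label{sec:pre}
For a presheaf of spectra $A$ on $\Sm/X$, set
\[
CA(Y):=|A(Y\times\Delta^*)|,\qquad \Omega A(Y):=\fib\bigl(A(Y\times\G_m)\to A(Y\times1)\bigr).
\]
The functor $C$ is left adjoint to the inclusion of the homotopy invariant presheaves. The functor $\Omega$ commutes with $C$ and with all colimits, and $\Omega^rA(Y)$ is a natural direct summand of $A(Y\times\G_m^r)$.

A \emph{Nisnevich square} over a scheme $T$ is given by a finitely presented closed subscheme $W\subset T$ and an \'etale map $T'\to T$ which is an isomorphism over $W$. We say that $A$ satisfies \emph{Nisnevich excision} if $A(\emptyset)=0$ and $A$ takes
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{T'\setminus W\ar[r]\ar[d]&T'\ar[d]\\ T\setminus W\ar[r]&T}}
\end{equation}
to a cartesian square whenever $T\in\Sm/X$.

A \emph{prespectrum} is a sequence $A=(A_n)_{n\ge0}$ of presheaves of spectra with maps $A_n\to\Omega A_{n+1}$. It is an \emph{$\Omega$-spectrum} if these maps are equivalences. Since $\Omega$ commutes with colimits, the inclusion of the homotopy invariant $\Omega$-spectra has a left adjoint $L$, given by
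\begin{equation}\label{eqn:L}
(LA)_n=\colim_r\Omega^rCA_{n+r};
\end{equation}
see for instance \cite[\S3]{Hoyois2}.

The category $\SH(X)$ is the full subcategory of homotopy invariant $\Omega$-spectra whose terms satisfy Nisnevich excision. Under this identification, $E\in\SH(X)$ has terms $E_n(Y)=\Gamma(Y,E\{n\})$. Its structure maps are given by pull-back to $Y\times\G_m$ followed by $[t]$, where $t$ is the coordinate on $\G_m$.

\subsection{Schemes with coefficients}
Let $\sM_T$ be the $\infty$-category of pairs $(Y,F)$ with $Y\in\Sch/T$ and $F\in\SH(Y)$. A morphism $(Y,F)\to(Y',F')$ consists of a $T$-morphism $g:Y'\to Y$ and a map $g^*F\to F'$. Formally, $\sM_T\to(\Sch/T)^{\rm op}$ is the cocartesian fibration classified by $\SH$. Thus $\Gamma$ is a functor from $\sM_T$ to spectra. We have natural morphisms
\[
\sigma:(Y,F)\to(Y\times\G_m,F\{1\}),\qquad (Y,q_*F')\to(Y',F'),
\]
the first given by $[t]$, and the second by the counit for $q:Y'\to Y$.

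\section{Tubular neighborhoods for arbitrary pairs}

In this section and the next, $i:Z\to X$ is a closed embedding with quasi-compact open complement $j:U\to X$. For $Y\in\Sch/X$ we put $Y_Z:=Y\times_XZ$.

\subsection{Zariski and Hensel neighborhoods}
A \emph{Hensel neighborhood} of $Y_Z$ in $Y$ is an \'etale map $Y'\to Y$ in $\Sch/X$ inducing an isomorphism $Y'_Z\to Y_Z$. It is a \emph{Zariski neighborhood} if it is an open immersion. We use a symbol $\nu\in\{\Zar,h\}$ to refer to either kind. The $\nu$-neighborhoods of $Y_Z$ form a cofiltered category, and they are stable under composition and pull-back. Levine allows all \'etale maps with a section over $Y_Z$; our Hensel neighborhoods are cofinal among these.

For a presheaf $A$ on $\Sm/X$, define the presheaf $P^\nu A$ by
\[
P^\nu A(Y):=\colim_{Y'\to Y}A(Y'),
\]
the colimit being over the $\nu$-neighborhoods of $Y_Z$. The functor $P^\nu$ preserves colimits, and we have natural maps $A\to P^\Zar A\to P^hA$. These induce equivalences
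\begin{equation}\label{eqn:idem}
P^\nu A\xrightarrow{\sim}P^\nu P^\Zar A.
\end{equation}
Indeed, the right-hand side is the colimit of $A(Y'')$ over towers of neighborhoods $Y''\subset Y'\to Y$, and the towers with $Y''=Y'$ are cofinal.

For $S\in\Sm/\Z$, the product of a neighborhood with $S$ is a neighborhood. This gives maps
\begin{equation}\label{eqn:lax}
P^\nu\bigl(A(-\times S)\bigr)\to(P^\nu A)(-\times S),
\end{equation}
natural in $A$ and $S$ and compatible with products in $S$. In particular we have maps $P^\nu C\to CP^\nu$ and $P^\nu\Omega\to\Omega P^\nu$, and the second of these makes $P^\nu$ act termwise on prespectra.

\subsection{Evaluation on motivic spectra}

\begin{defin}
For a presheaf $A$ on $\Sm/X$, set
\[
A(\tau^\nu_X(Z)):=CP^\nu A(X).
\]
For $E\in\SH(X)$, set
\[
\sT^\nu E:=LP^\nu E,\qquad E^\st(\tau_X^\nu(Z)):=(\sT^\nu E)_0(X).
\]
\end{defin}

For a smooth pair, $A(\tau^h_X(Z))$ is the spectrum of global sections of Levine's presheaf $A(\tau_\epsilon^{\hat X}(Z))$. For a normal crossing subscheme it is his ``naive'' version. By \eqref{eqn:L}, $E^\st(\tau_X^\nu(Z))$ is the colimit displayed in the introduction, and the term $r=0$ of this colimit is $E_0(\tau_X^\nu(Z))$.

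Suppose that $G\in\SH(X)$ has $j^*G=0$. By (S2), $G_n(Y)$ depends only on $Y_Z$, so the maps
\begin{equation}\label{eqn:supp}
G\to P^\nu G\to\sT^\nu G
\end{equation}
are equivalences. Applying $\sT^\nu$ to $E\to i_*i^*E$, we therefore get a restriction map $\sT^\nu E\to i_*i^*E$ under $E$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-compact separated scheme and let $i:Z\to X$ be a closed embedding with quasi-compact complement. For every $E\in\SH(X)$, the maps
\[
\sT^\Zar E\to\sT^hE\to i_*i^*E
\]
are equivalences in each term and on each $Y\in\Sm/X$. In particular,
\[
E^\st(\tau_X^\Zar(Z))\simeq E^\st(\tau_X^h(Z))\simeq\Gamma(Z,i^*E).
\]
\end{thm}

The work lies in showing that $\sT^\Zar E$ satisfies Nisnevich excision. For this we need to allow singular schemes $Y$ and arbitrary coefficients.

\subsection{A local-global principle}\label{sec:local}
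Fix a scheme $T$ and a functor $H$ from $\sM_T$ to abelian groups with the following properties.
\begin{enumerate}
\item[(H1)] $H(Y,-)$ takes cofiber sequences to exact sequences.
\item[(H2)] $H(Y,q_*F)\to H(Y',F)$ is bijective for $q:Y'\to Y$ proper.
\item[(H3)] $H(Y,F)\to H(Y\times\A^1,F)$ is bijective.
\item[(H4)] $\sigma:H(Y,F)\to H(Y\times\G_m,F\{1\})$ is injective.
\end{enumerate}
Call $Y\in\Sch/T$ \emph{null} if $H(Y',F)=0$ for every morphism $Y'\to Y$ in $\Sch/T$ and every $F\in\SH(Y')$. The empty scheme is null, and so is every object of $\Sch/T$ which maps to a null one.

\begin{prop}\label{prop:local}
Given a Nisnevich square \eqref{eqn:square}, suppose that $T\setminus W$ and $T'$ are null. Then $T$ is null.
\end{prop}

We first prove four lemmas. In their statements, all schemes are in $\Sch/T$.

\begin{lem}\label{lem:blowup}
Let $w:W\to Y$ be a closed embedding with $W$ null.

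\noindent
(1) If $F\to F'$ is a map in $\SH(Y)$ which is an equivalence over $Y\setminus W$, then $H(Y,F)\to H(Y,F')$ is bijective.

\noindent
(2) If $q:Y'\to Y$ is proper and is an isomorphism over $Y\setminus W$, and if $Y'$ is null, then $Y$ is null.
\end{lem}

\begin{proof}
In (1), both the fiber and the cofiber have the form $w_*G$ by (S2), and $H(Y,w_*G)=H(W,G)=0$ by (H2). Now apply (H1).

The hypotheses of (2) are stable under base change, so it suffices to show that $H(Y,F)=0$ for all $F$. By (S1), part (1) applies to $F\to q_*q^*F$. Hence $H(Y,F)\cong H(Y,q_*q^*F)\cong H(Y',q^*F)=0$.
\end{proof}

The next lemma is the only one that uses (H3) and (H4) directly.

\begin{lem}\label{lem:key}
Let $\sL$ be a line bundle on $Y$, and let $a,b$ be sections of its pull-back to $\tilde Y:=Y\times\G_m\times\A^1$. Write $t,s$ for the coordinates on the last two factors. Suppose that the zero schemes $\{a=0\}$ and $\{b=0\}$ are null, and that
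\[
a=b\ \text{ on }s=0,\qquad a=tb\ \text{ on }s=1.
\]
Then $Y$ is null.
\end{lem}

\begin{proof}
Again it suffices to show that $H(Y,F)=0$. The scheme $\{ab=0\}$ is null by Lemma~\ref{lem:blowup}(2), since $\{b=0\}\to\{ab=0\}$ is an isomorphism away from $\{a=0\}$. On its open complement $V\subset\tilde Y$ we have the invertible function $u:=a/b$.

For $S\to\tilde Y$ in $\Sch/T$, let $v:V_S\to S$ be the inverse image of $V$. Define $\mu_S$ to be the composition
\begin{multline*}
H(S,F)\to H(S,v_*v^*F)\xrightarrow{v_*[u]}H(S,v_*v^*F\{1\})\\
\cong H(S,F\{1\}),
\end{multline*}
where the isomorphism comes from Lemma~\ref{lem:blowup}(1). For $g:S'\to S$, the exchange transformation $g^*v_*\to v'_*g'^*$ is natural and compatible with the units of the adjunctions. Hence the maps $\mu_S$ commute with pull-back in $S$. If $u|_{V_S}$ is the restriction of an invertible function $u'$ on $S$, then $\mu_S$ is induced by $[u']$, by naturality of the unit ${\rm id}\to v_*v^*$.

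Take $\alpha\in H(Y,F)$, pull it back to $\tilde Y$, and apply $\mu_{\tilde Y}$. We get a class $\beta\in H(\tilde Y,F\{1\})$. Its restriction to $s=0$ is $[1]\alpha=0$, and its restriction to $s=1$ is $[t]\alpha=\sigma(\alpha)$. These two restrictions agree by (H3), so $\alpha=0$ by (H4).
\end{proof}

\begin{lem}\label{lem:sections}
Let $f_0,\ldots,f_r$ be sections of a line bundle on $Y$ without common zero. If each open subscheme $\{f_l\ne0\}$ is null, then $Y$ is null.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. For $r=1$, put
\[
a:=(1-s+st)f_0+f_1,\qquad b:=f_0+(1-s+st^{-1})f_1.
\]
Then $\{a=0\}$ lies over $\{f_0\neq0\}$ and $\{b=0\}$ lies over $\{f_1\ne0\}$, so Lemma~\ref{lem:key} applies.

For $r\ge2$ we use induction. The closed subscheme $W:=\{f_0=f_1=0\}$ is null, because $f_2,\ldots,f_r$ have no common zero on it. Let $x,y$ be homogeneous coordinates on $\P^1$ and put
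\[
Y':=\{xf_1=yf_0\}\subset Y\times\P^1.
\]
Then $Y'\to Y$ is proper and is an isomorphism over $Y\setminus W$. On the open subscheme $\{x\ne0\}$ of $Y'$ the sections $f_0,f_2,\ldots,f_r$ have no common zero, so this subscheme is null by induction. The same holds for $\{y\neq0\}$, using $f_1,\ldots,f_r$. By the case $r=1$, $Y'$ is null. We conclude by Lemma~\ref{lem:blowup}(2).
\end{proof}

\begin{lem}\label{lem:Zariski}
If $Y$ is covered by null open subschemes, then $Y$ is null.
\end{lem}

\begin{proof}
An affine object of $\Sch/T$ which maps to $Y$ has a finite cover by null principal open subschemes. It is therefore null, by Lemma~\ref{lem:sections}.

As $Y$ is quasi-compact and separated, there is an affine morphism $Y\to Y_0$ with $Y_0$ separated and of finite type over $\Z$ \cite[Appendix C]{TT}. By noetherian induction, we may assume that $Y_0\neq\emptyset$ and that $Y\times_{Y_0}W_0$ is null for each closed subscheme $W_0\subsetneq Y_0$. Chow's lemma \cite[Tag 0200]{Stacks} gives a proper map $Y_0'\to Y_0$, an isomorphism over a dense open subscheme, such that $Y'_0$ has an immersion into a projective space over $\Z$. Thus $Y'_0$ is covered by finitely many affine open subschemes $\{f_l\ne0\}$, with the $f_l$ sections of one line bundle. Their inverse images in $Y':=Y\times_{Y_0}Y_0'$ are affine, hence null. So $Y'$ is null by Lemma~\ref{lem:sections}, and $Y$ is null by Lemma~\ref{lem:blowup}(2).
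\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Lemma~\ref{lem:Zariski}, it suffices to find a null open neighborhood of a given point $w\in W$. We may thus shrink $T$ around $w$, and assume that $T=\Spec R$ and $W=\Spec R/I$.

By the local structure of \'etale morphisms, the point of $T'$ over $w$ has an affine open neighborhood $T''$ which is an open subscheme of $\Spec R[x]/(g)$, for a polynomial $g$ whose derivative is invertible on $T''$. After shrinking $T$, the copy of $W$ in $T'$ lies in $T''$, and we replace $T'$ by $T''$. After translating $x$ by an element of $R$, we have $x=0$ on this copy of $W$. Write $g=\sum_lc_lx^l$. Then $c_0\in I$, and $c_1$ is invertible modulo $I$. Shrinking $T$ again and dividing by $c_1$, we may assume that $c_1=1$. Put
\[
h(t):=t+\sum_{l\ge2}c_lc_0^{l-1}(t-1)^l\in R[t].
\]
Then
\[
h(t)\equiv t\pmod I,\qquad g(c_0(t-1))=c_0h(t).
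\]
Let $S:=\Spec R[t]/(h)$. The substitution $x=c_0(t-1)$ defines a $T$-morphism $S\to\Spec R[x]/(g)$. Over $W$ it is given by $x=0$, so it sends $S\times_TW$ into $T'$. Thus $S$ is covered by the inverse images of $T'$ and of $T\setminus W$, and $S$ is null by Lemma~\ref{lem:Zariski}.

Now consider the following functions on $T\times\G_m\times\A^1$:
\[
a:=h(1-s+st),\qquad b:=(1-s)h(1)+st^{-1}h(t).
\]
We have $a=b$ on $s=0$ and $a=tb$ on $s=1$. The scheme $\{a=0\}$ maps to $S$. Since $b\equiv1\pmod I$, the scheme $\{b=0\}$ maps to $T\setminus W$. Both are therefore null, and Lemma~\ref{lem:key} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:excision}
The terms of $\sT^\Zar E$ satisfy Nisnevich excision.
\end{lem}

\begin{proof}
For $(Y,F)\in\sM_X$, set
\[
\Phi(Y,F):=\bigl|\,p\mapsto\colim_V\Gamma(V,F)\bigr|,
\]
where $V$ runs over the Zariski neighborhoods of $Y_Z\times\Delta^p$ in $Y\times\Delta^p$. As neighborhoods pull back, $\Phi$ is a functor on $\sM_X$. It is exact in $F$, it is homotopy invariant, and it takes finite disjoint unions of schemes to products. For $Y\in\Sm/X$ we have
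\[
CP^\Zar E_n(Y)=\Phi(Y,E\{n\}),
\]
and the structure maps of this prespectrum are induced by $\sigma$.

If $q:Y'\to Y$ is proper, then
\begin{equation}\label{eqn:proper}
\Phi(Y,q_*F)\xrightarrow{\sim}\Phi(Y',F).
\end{equation}
Indeed, let $V'$ be a Zariski neighborhood of $Y'_Z\times\Delta^p$. The image in $Y\times\Delta^p$ of the complement of $V'$ is closed and disjoint from the quasi-compact set $Y_Z\times\Delta^p$, so it misses some Zariski neighborhood $V$. Hence the neighborhoods $q^{-1}(V)$ are cofinal. Moreover $\Gamma(V,q_*F)=\Gamma(q^{-1}(V),F)$ by (S1).

Fix $T\in\Sm/X$ and a Nisnevich square \eqref{eqn:square}. For $(Y,F)\in\sM_T$, pull the square back to $Y$, apply $\Phi(-,F)$, and let $K(Y,F)$ be the total fiber. Define
\[
H(Y,F):=\colim_r\pi_0K(Y\times\G_m^r,F\{r\}),
\]
where the $r$th transition map is the map $\sigma$ of the pair $(Y\times\G_m^r,F\{r\})$. Properties (H1) and (H3) are clear, and (H2) follows from \eqref{eqn:proper} and (S1). The map in (H4) is the colimit of maps
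\[
\pi_0K(Y\times\G_m^r,F\{r\})\to\pi_0K(Y\times\G_m\times\G_m^r,F\{1\}\{r\}).
\]
The $r$th of these differs from the $r$th transition map by an isomorphism of the target, which permutes the factors $\G_m$ in the scheme and in the twist. Its kernel therefore dies in $H(Y,F)$. This proves (H4).

If $Y\to T$ factors through $T\setminus W$, the horizontal maps in the pull-back of \eqref{eqn:square} are isomorphisms, so $K(Y,F)=0$. If $Y\to T$ factors through $T'$, the separated \'etale map $Y\times_TT'\to Y$ has a section. Then $Y\times_TT'=Y\amalg Y''$ with $Y''$ lying over $T\setminus W$, and $K(Y,F)=0$ by the additivity of $\Phi$. Thus $T\setminus W$ and $T'$ are null. By Proposition~\ref{prop:local}, $H=0$.

By \eqref{eqn:L}, the $e$th homotopy group of the total fiber of $(\sT^\Zar E)_n$ on \eqref{eqn:square} is a colimit of direct summands of the groups
\[
\pi_eK(T\times\G_m^r,E\{n+r\}),
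\]
with transition maps the restrictions of $\sigma$. It is thus a subgroup of $H(T,E\{n\}[-e])$, which is zero.
\end{proof}

We now prove the theorem for $\nu=\Zar$. By Lemma~\ref{lem:excision}, $\sT^\Zar E$ belongs to $\SH(X)$. If $Y$ lies over $U$, the empty scheme is a neighborhood of $Y_Z$. Hence $j^*\sT^\Zar E=0$.

Take any $G\in\SH(X)$ with $j^*G=0$, and let $N$ be the fiber of the map of prespectra $E\to P^\Zar E$. By \eqref{eqn:idem}, $P^\Zar N=0$. By \eqref{eqn:supp}, each map from $N$ to a shift of $G$ factors through $P^\Zar N$, and so is zero. Therefore
\[
\map(\sT^\Zar E,G)\simeq\map(P^\Zar E,G)\simeq\map(E,G).
\]
So $E\to\sT^\Zar E$ is the universal map from $E$ to an object of $\SH(X)$ killed by $j^*$. By (S2), $E\to i_*i^*E$ has the same universal property. Hence $\sT^\Zar E\to i_*i^*E$ is an equivalence.

Finally, take $\nu=h$. The functor $\sT^h$ is exact, and the theorem holds for $i_*i^*E$ by \eqref{eqn:supp}. Replacing $E$ by the fiber of $E\to i_*i^*E$, we may assume that $i^*E=0$, and we must show that $\sT^hE=0$.

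Put $A:=P^\Zar E$. Then $LA=0$ by the Zariski case, and $\sT^hE\simeq LP^hA$ by \eqref{eqn:idem}. From \eqref{eqn:lax} we get maps
\[
P^h\Omega^rCA_{n+r}\to\Omega^rCP^hA_{n+r},
\]
compatible as $r$ varies. Passing to the colimit, we see that the canonical map of presheaves $P^hA_n\to(LP^hA)_n$ factors through $P^h((LA)_n)=0$. Its target is homotopy invariant, so by adjunction the map $CP^hA_n\to(LP^hA)_n$ is zero as well. This holds for all $n$. Consequently the canonical maps
\[
\Omega^rCP^hA_{n+r}\to\Omega^r(LP^hA)_{n+r}\simeq(LP^hA)_n
\]
are all zero. By \eqref{eqn:L} these maps exhibit $(LP^hA)_n$ as a sequential colimit, so its homotopy presheaves vanish. This proves Theorem~\ref{thm:main}.\qed

\begin{rem}
The only properties of the functors $g^*$ and $g_*$ that we have used, beyond formal ones, are (S1) and (S2). For $q:X'\to X$ proper, the argument for \eqref{eqn:proper} shows that $\sT^\Zar q_*\simeq q_*\sT^\Zar$. The theorem thus gives a new proof of the proper base change theorem of Voevodsky and Ayoub \cite{Ayoub} for base change along $i$, which uses neither purity nor duality.
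\end{rem}

\section{Punctured neighborhoods and limit objects}

\subsection{Comparison with $i^*j_*$}
Take $G\in\SH(U)$. Removing $Y_Z$ from each $\nu$-neighborhood gives the prespectrum on $\Sm/X$ with terms
\begin{equation}\label{eqn:punct}
Y\mapsto\colim_{Y'\to Y}G_n(Y'\setminus Y_Z).
\end{equation}
We apply $L$, and denote the value of the zeroth term on $X$ by $G^\st(\tau_X^\nu(Z)^0)$. As usual, $\Gamma_Z(X,E)$ is the fiber of $\Gamma(X,E)\to\Gamma(U,E)$.

\begin{thm}\label{thm:punctured}
For $G\in\SH(U)$ and $\nu\in\{\Zar,h\}$, there is a natural equivalence
\[
G^\st(\tau^\nu_X(Z)^0)\simeq\Gamma(Z,i^*j_*G).
\]
For $E\in\SH(X)$, there is a natural cofiber sequence
\[
\Gamma_Z(X,E)\to\Gamma(Z,i^*E)\to(j^*E)^\st(\tau^\nu_X(Z)^0).
\]
\end{thm}

\begin{proof}
The prespectrum \eqref{eqn:punct} is $P^\nu j_*G$, so the first assertion is Theorem~\ref{thm:main} for $j_*G$. For the second, let $F$ be the fiber of $E\to j_*j^*E$. Then $j^*F=0$, so $(\sT^\nu F)_0(X)\simeq\Gamma_Z(X,E)$ by \eqref{eqn:supp}. Apply $\sT^\nu$ to $F\to E\to j_*j^*E$, and use Theorem~\ref{thm:main} for the middle term.
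\end{proof}

This is the triangle of \cite[Theorem 4.3.5]{Levine}, in stable form, on global sections and for arbitrary $X$ and $Z$.

\subsection{Sections with proper support}
Let $f:U\to S$ be a finitely presented morphism. By Nagata's theorem, $f=qj$ with $j:U\to X$ an open immersion and $q:X\to S$ proper. Recall that $f_!=q_*j_!$, where $j_!$ is left adjoint to $j^*$. For $G\in\SH(U)$, define a prespectrum $f_cG$ on $\Sm/S$ by
\[
(f_cG)_n(Y):=\colim_W\Gamma_W(U\times_SY,G\{n\}).
\]
Here $W$ runs over the closed subsets of $U\times_SY$ which are proper over $Y$ and have quasi-compact complement.

\begin{cor}
There is an equivalence $f_!G\simeq Lf_cG$, natural in $G$.
\end{cor}

\begin{proof}
Put $Z:=X\setminus U$ and $E:=j_!G$. The subsets $W$ are the closed constructible subsets of $X\times_SY$ which miss $Z\times_SY$, that is, the complements of its Zariski neighborhoods. By excision we have a fiber sequence of prespectra
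\[
f_cG\to q_*E\to q_*P^\Zar E,
\]
where $q_*$ is evaluation on $X\times_S-$. This evaluation commutes with $L$, and $LP^\Zar E\simeq i_*i^*j_!G=0$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Limit objects}
Let $X\to\A^1$ be any morphism, let $Z$ be the fiber over $0$, and let $U$ be the inverse image of $\G_m$. The path space of \cite[\S5.1]{Levine} is a cosimplicial $U$-scheme with terms $\theta^l:U\times\G_m^l\to U$. Ayoub's unipotent nearby cycles \cite[Chapter 3]{Ayoub} are given, for $G\in\SH(U)$, by
\[
\Upsilon G=|\,l\mapsto i^*j_*\theta^l_*\theta^{l*}G\,|\in\SH(Z).
\]
Levine defines the limit cohomology of a semi-stable degeneration by pulling the path space back to the punctured neighborhood. The stable form of that definition makes sense for every $X\to\A^1$, and reads
\[
\lim_{t\to0}G^\st(X_t):=\bigl|\,l\mapsto(\theta^l_*\theta^{l*}G)^\st(\tau_X^\nu(Z)^0)\bigr|.
\]

\begin{cor}\label{cor:limit}
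For either $\nu$, we have $\lim_{t\to0}G^\st(X_t)\simeq\Gamma(Z,\Upsilon G)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:punctured} for each $l$, and use that $\Gamma(Z,-)$ preserves colimits.
\end{proof}

\section{Tubular neighborhoods for affine pairs}

\subsection{Evaluation on arbitrary presheaves}
Let $k$ be a commutative ring, and let $A$ be a presheaf of spaces or spectra on $\Sm/k$. For an affine $k$-scheme $Z$, let
\[
A^\Kan(Z):=\colim_{Z\to S}A(S)
\]
be the left Kan extension from smooth affine $k$-schemes $S$. It agrees with $A(Z)$ if $Z$ is smooth, and it preserves filtered colimits of $k$-algebras.

\begin{thm}\label{thm:affine}
Let $X$ be a smooth affine $k$-scheme, and let $Z\subset X$ be a finitely presented closed subscheme. For every $A$, restriction gives an equivalence
\[
A(\tau_X^h(Z))\xrightarrow{\sim}|A^\Kan(Z\times\Delta^*)|.
\]
If $Z$ is smooth, the target is $|A(Z\times\Delta^*)|$.
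\end{thm}

\begin{proof}
For $Y$ affine, the affine Hensel neighborhoods of $Y_Z$ are cofinal. Indeed, by Zariski's main theorem a neighborhood $Y'$ is open in a finite $Y$-scheme $\bar Y'$, and we may invert a function which is $1$ on $Y_Z$ and $0$ on $\bar Y'\setminus Y'$.

Let $R_p$ be the henselization of $\sO(X\times\Delta^p)$ along $Z\times\Delta^p$, and let $J_p\subset R_p$ be the ideal of $Z\times\Delta^p$. By the above, the map in question is
\[
|A^\Kan(\Spec R_*)|\to|A^\Kan(\Spec R_*/J_*)|.
\]
Both sides are colimit-preserving functors of the restriction of $A$ to smooth affine schemes. It therefore suffices to show that $S(R_*)\to S(R_*/J_*)$ is a trivial Kan fibration for each smooth affine $S$.

The simplicial group $J_*$ is a module over the simplicial ring $\sO(\Delta^*)$. This ring has $\pi_0=0$, because a coordinate on $\Delta^1$ joins $0$ to $1$. Hence $J_*$ is contractible, and $R_*\to R_*/J_*$ is a trivial Kan fibration. In other words, the ring homomorphism
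\[
R_p\to M_p:=\Hom(\partial\Delta[p],R_*)\times_{\Hom(\partial\Delta[p],R_*/J_*)}R_p/J_p
\]
is surjective for each $p$. Its kernel lies in $J_p$, and so forms a henselian pair with $R_p$. For a henselian pair $(R,I)$ and a smooth affine $S$, the map $S(R)\to S(R/I)$ is surjective (\cite{Elkik}, \cite[Th\'eor\`eme I.8]{Gruson}). Thus $S(R_p)\to S(M_p)$ is surjective. Since $S(-)$ preserves limits of $k$-algebras, this is the required lifting property.
\end{proof}

\subsection{A Bass construction for base change}
For $E\in\SH(k)$, sending $Z\to S$ to $Z\times\G_m\to S\times\G_m$ gives maps $E_r^\Kan\to\Omega E_{r+1}^\Kan$ of presheaves on affine $k$-schemes.

\begin{cor}\label{cor:Bass}
For every ring $k$, every $E\in\SH(k)$ and every affine $k$-scheme $Z$, the natural map
\[
\colim_r\Omega^rCE_r^\Kan(Z)\to\Gamma(Z,E)
\]
is an equivalence.
\end{cor}

\begin{proof}
Both sides preserve filtered colimits of $k$-algebras, so we may assume that $Z$ is a finitely presented closed subscheme of $X=\A^N_k$. Theorem~\ref{thm:affine}, applied to the pairs $Z\times\G_m^r\subset X\times\G_m^r$, identifies the source with $E^\st(\tau^h_X(Z))$. Now use Theorem~\ref{thm:main}.
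\end{proof}

For motivic cohomology, Bachmann-Elmanto-Morrow \cite[Theorem 1.1(9)]{BEM} obtain the theory on singular schemes from the left Kan extension by cdh sheafification and $\A^1$-localization. The corollary shows that on affine schemes the Bass construction can replace the sheafification, and that in this form the description holds for every motivic spectrum.

\section{Normal crossing schemes and counterexamples}\label{sec:NC}

In this section $k$ is an arbitrary field.

\subsection{The Mayer-Vietoris map}
Let $D$ be a strict normal crossing subscheme of $X\in\Sm/k$, with components $D_l$ and strata $D_I:=\cap_{l\in I}D_l$. For a presheaf of spectra $A$ on $\Sm/k$ we have the map
\[
\phi^*:A(\tau_X^h(D))\to\holim_{I\ne\emptyset}A(\tau_X^h(D_I)).
\]
Replacing $X$ by its open subschemes makes $\phi^*$ a map of presheaves on $D_\Zar$. The question in \cite[Remark 4.2.3]{Levine} is whether $\phi^*$ is a weak equivalence, at least when $A$ is homotopy invariant and satisfies Nisnevich excision. After stabilization the answer is yes.

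\begin{cor}\label{cor:MV}
For $E\in\SH(X)$ and $\nu\in\{\Zar,h\}$, the map
\[
E^\st(\tau_X^\nu(D))\to\holim_{I\ne\emptyset}E^\st(\tau_X^\nu(D_I))
\]
is an equivalence.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, this is the map $\Gamma(D,E)\to\holim_I\Gamma(D_I,E)$. It is an equivalence by descent for finite closed covers, a standard consequence of (S2) (see \cite[\S3]{Cisinski}).
\end{proof}

\subsection{The unstable question}
Before stabilization the answer is no. Fix an elliptic curve $B\subset\P^2_k$.

\begin{prop}\label{prop:counter}
(1) There are a homotopy invariant $A$ satisfying Nisnevich excision, and a strict normal crossing divisor $D$ on a smooth surface, such that $\phi^*$ is not injective on $\pi_0$ of the stalk at some point. This holds for both the Zariski and the Nisnevich stalk.

\noindent
(2) There are an $E\in\SH(k)$ and a strict normal crossing divisor $D\subset\A^3$ such that, for $A=E_0$, $\phi^*$ is not surjective on $\pi_{-1}$ of some Zariski stalk.

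\noindent
(3) For the same $E$, the map $E_0(\tau^h_{\P^2}(B))\to E_0(B)$ is not surjective on $\pi_0$.
\end{prop}

\begin{proof}
Stalks may be computed with affine neighborhoods. So in (1) and (2), Theorem~\ref{thm:affine} and homotopy invariance allow us to replace the target of $\phi^*$ by $\holim_IA(D_I)$.

(1) Let $A(Y)$ be the Eilenberg-Mac\,Lane spectrum of the free abelian group $\bigoplus_c\Z[B(Y_c)]$, where the $Y_c$ are the connected components of $Y$. Maps from affine spaces to $B$ are constant, so $A$ is homotopy invariant. Rational maps from smooth $k$-schemes to $B$ are regular, so $A$ inverts dense open immersions. This implies Nisnevich excision. Indeed, for $T$ connected, the horizontal maps in \eqref{eqn:square} are dense open immersions unless $T\setminus W$ is empty, and in that case $T'=T$.

Take $X=B\times B$, $D_1=B\times0$ and $D_2=0\times B$. With $p_1,p_2:X\to B$ the projections, put
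\[
\xi:=\langle p_1+p_2\rangle-\langle p_1\rangle-\langle p_2\rangle+\langle0\rangle\in\Z[B(X)].
\]
This element restricts to zero on $D_1$ and on $D_2$. As $\pi_1A=0$, its image under $\phi^*$ is zero in the stalk at the origin.

Now let $X'$ be a Zariski or Nisnevich neighborhood of the origin for which $D':=D\times_XX'$ is connected; such neighborhoods are cofinal. The connected Hensel neighborhoods $V$ of $D'\times\Delta^p$ are cofinal as well. Since $D'$ is reduced, we have restriction maps
\[
\Z[B(V)]\to\Z[B(D'\times\Delta^p)]=\Z[B(D')].
\]
These are compatible with the simplicial structure, and so give a homomorphism $\pi_0A(\tau^h_{X'}(D'))\to\Z[B(D')]$. The four maps occurring in $\xi$ are distinct on $D'$, as one sees by restricting them to the two branches. Hence $\xi$ is non-zero in the stalk of the source of $\phi^*$.

(2) Let $H\Z$ be the motivic cohomology spectrum, and let $E$ be the direct image of $H\Z\{1\}[1]$ under $B\to\Spec k$. For smooth $Y$, the spectrum $E_0(Y)$ is connective and $\pi_0E_0(Y)=\Pic(Y\times B)$ \cite[Lecture 4]{MVW}. The source of $\phi^*$, being a colimit of such spectra, is connective.

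Let $g(x,y)=0$ be a Weierstrass equation for $B\setminus0$. In $\A^3$, take
\[
D_1:=\{z=0\},\qquad D_2:=\{z=g(x,y)\}.
\]
These are two copies of $\A^2$ meeting transversely along $B\setminus0$. Let $\eta$ be the generic point of the intersection. For $V$ a non-empty open subscheme of $\A^2$, the map $\Pic(B)\to\Pic(V\times B)$ is surjective. Thus $\pi_{-1}$ of the stalk at $\eta$ of $\holim_IE_0(D_I)$ is
\[
\Pic(B_{k(\eta)})/\Pic(B)\cong B(k(\eta))/B(k).
\]
The point $\eta$ itself gives a non-zero element of this group.

(3) By connectivity, each element of $\pi_0E_0(\tau^h_{\P^2}(B))$ comes from a line bundle on $V\times B$, for some connected Hensel neighborhood $V$ of $B$ in $\P^2$. Suppose that such a bundle restricts to the Poincar\'e bundle on $B\times B$. It then defines a retraction $V\to\Pic^0_{B/k}=B$. The differential of the retraction is a surjection $T_{\P^2}|_B\to T_B\cong\sO_B$. This is impossible, because $T_{\P^2}|_B$ is a quotient of $\sO_B(1)^3$.
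\end{proof}

\begin{rem}
One variant is not decided by these examples. We do not know whether $\phi^*$ is a Nisnevich-local equivalence when $A$ is a term of an object of $\SH(k)$.
\end{rem}

\subsection{Sharpness of the main theorem}

\begin{prop}
Let $d\ge1$, let $X=\Delta^{d+1}_k$, let $D\subset X$ be the union of the faces, and let $E=H\Z$. For $r<d$ and either $\nu$, the map
\[
\Omega^rCP^\nu E_r(X)\to\Gamma(D,E)
\]
is not surjective on $\pi_{-d}$. Thus the colimit over $r$ in Theorem~\ref{thm:main} cannot be replaced by any fixed term.
\end{prop}

\begin{proof}
The non-empty strata of $D$ are affine spaces, and the nerve of the cover of $D$ by its components is a $d$-sphere. Descent for closed covers gives $\pi_{-d}\Gamma(D,E)=\Z$. For smooth $Y$ we have $\pi_{-e}E_r(Y)=H^{r+e}(Y,\Z(r))$, which vanishes for $e>r$ \cite[Theorem 19.3]{MVW}. The functors $P^\nu$, $C$ and $\Omega$ are built from colimits and direct summands, so they preserve this bound.
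\end{proof}

\begin{rem}\label{rem:nonsep}
For $\nu=\Zar$, the theorem fails without separatedness. Let $q:X\to\A^1_k$ be the line with doubled origin, let $Z=q^{-1}(0)$, and let $E=H\Z$. For any $S$, each open neighborhood of $Z\times S$ in $X\times S$ is the inverse image of one of $0\times S$ in $\A^1\times S$. Theorem~\ref{thm:main} for $i:0\to\A^1$ thus gives
\[
E^\st(\tau_X^\Zar(Z))\simeq\Gamma(0,i^*q_*E).
\]
With $j:\G_m\to\A^1$ the inclusion, there is a Mayer-Vietoris cofiber sequence $q_*E\to E\oplus E\to j_*j^*E$. Hence the restriction map from $E^\st(\tau_X^\Zar(Z))$ to $\Gamma(Z,E)$ has cofiber $\Gamma(0,i^*j_*j^*E)\simeq\Gamma(\G_m,E)$, which is not zero.
\end{rem}

\end{document}
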